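# A Weighted Ensemble string method with provably polynomial cost far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a Weighted Ensemble (WE) method whose string is a sequence of covectors, that is, preferred directions of the noise, instead of a sequence of positions. The string is learned from the genealogy of the replicas, using only unmodified forward simulation with unknown forces. Suppose the reactive paths form a single tube that can be followed continuously from typical events to the rare one. We prove that the total cost, including learning, is then linear in the number of order parameters and polynomial in the remaining parameters. For driven Brownian dynamics in $D$ dimensions with bounded interactions and a stable minimum action path, fixed relative accuracy at inverse temperature $\beta$ takes $O(D\beta^{10})$ steps. We also give a two-dimensional driven system for which our method has polynomial cost, while WE with the Voronoi cells of a conventional string fails at populations nearly as large as brute force requires.

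## I. INTRODUCTION

The Weighted Ensemble (WE) method samples rare events by copying and merging trajectories within bins [1,2]. It does not alter the dynamics, so it applies away from equilibrium and to simulators whose forces are inaccessible. Its efficiency depends on the bins, and a grid grows exponentially with the number of order parameters. Adelman and Grabe [3] replaced the grid by the Voronoi cells of an adaptively refined finite-temperature string [4]. They demonstrated large gains numerically, and argued that the cost becomes linear in the number of images.

Later work has clarified what good bins must do.

- Asymptotically optimal WE bins are known, but are built from the solution of a Poisson equation [5,6]. Practical schemes estimate this solution, or the committor, from pilot data [7,8].
- At low temperature, splitting has subexponential cost if one is given a subsolution of a Hamilton–Jacobi equation [9], or an importance function with suitably aligned level sets [10].
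- The minimum action path, or instanton, can guide importance sampling and cloning [11,12], but computing it uses the drift and its derivatives.
- The cross-entropy method [13] learns a bias from samples. Its polynomial dependence on dimension was proved in Ref. 14 for probabilities bounded away from zero.
- Umbrella sampling of a known density now has relative error bounds that are polynomial in the regularity parameters, but exponential in the number of order parameters [15].

To our knowledge, no published WE or string method has been shown to find its own bins at a cost polynomial in both the dimension and the barrier height.

Here we construct such a method. Each replica is scored by how far its displacements exceed those of its siblings along the string, and the bins are unit intervals of this score. The string is updated by averaging the same excess displacements over successful lineages. Theorem 1 bounds the cost of the entire calculation.

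Several ingredients have precedents. Selection on a likelihood ratio appears in genealogical algorithms [16,17], and normalization over trial moves in Rosenbluth sampling [18]. Matching means along a sequence of events is the cross-entropy idea [13], and growing a string from one end was introduced in Ref. 19. Our error analysis uses martingales as in Ref. 5 and truncation as in Ref. 20.

We examine two examples. The first is a particle driven by a rotational force, which separates the present method exponentially from Voronoi binning. The second is a nonlinear network of arbitrary size. All results are analytical, and we report no simulations.

## II. METHODS

### A. Dynamics and transition tubes

Let $X_0,\dots,X_T$ be a Markov chain with fixed $X_0$ and path law $P$. The simulator takes a stored state and returns an independent next state. We measure cost by the number of these steps.

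We observe $d$ order parameters $\theta$, which obey

$$\theta(X_{t+1})=f_t(X_t)+z_t. \tag{1}$$

Here $z_t$ is standard normal in $\mathbb R^d$ and independent of $X_0,\dots,X_t$. The functions $f_t$ are unknown and the noise is not observed. For Brownian dynamics, $\theta$ is the position in units of the noise amplitude. The state may also contain hidden variables with their own randomness.

For $m=(m_0,\dots,m_{T-1})\in\mathbb R^{dT}$, define

$$\zeta_m=\sum_t\left(m_t\cdot z_t-\tfrac12|m_t|^2\right),\qquad P_m=e^{\zeta_m}P .$$

Under $P_m$, the vector $z-m$ is standard normal. This law is used only in the analysis.

For a path event $B$, write $p=P(B)$ and $\nu=P(\,\cdot\mid B)$, and let $r=d\nu/dP_m=\mathbf 1_Be^{-\zeta_m}/p$. Fix $a\in(0,1]$ and $\Gamma\ge1$. We say that $B$ satisfies the *tube condition* with center $m$ if

$$\mathbb E_\nu\, r^a\le\Gamma^a\qquad\text{and}\qquad |m_t|\le1\ \text{ for all }t. \tag{2}$$

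The first inequality says that the reactive noise histories form one cloud around $m$. The second says that no single step is itself a rare event. Since $\mathbb E_\nu r^a=\mathbb E_m r^{1+a}$, Hölder's inequality gives, for every event $A$,

$$\nu(A)\le\left[\Gamma P_m(A)\right]^{a/(1+a)}. \tag{3}$$

A *ladder* is a sequence of events $B_1,\dots,B_L=B$, each of probability at least $e^{-J}$ for an integer $J\ge 1$. Each event must satisfy Eq. (2), with centers obeying $|m^l-m^{l-1}|\le1$, where $m^0=0$. Typically the events are successive thresholds of one observable. The algorithm is given the events and the numbers $a,\Gamma,J$. It is not given the centers.

### B. Weighted Ensemble path sampling

A run uses a string $q=(q_0,\dots,q_{T-1})$ with $|q_t|\le1$, and integers $N$ and $M\ge2$. Each replica carries its path, a weight $w$, a score $S$ and a record. We begin with $N$ copies of $X_0$, each with weight $1/N$ and score zero. For $t=0,\dots,T-1$:

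1. Split every replica into $M$ siblings of weight $w/M$. Advance them independently by one step, to states $X^1,\dots,X^M$.

2. Add to the score of sibling $j$ the quantity
$$q_t\cdot\theta(X^j)-\ln\left[\frac1M\sum_{i=1}^M e^{q_t\cdot\theta(X^i)}\right]. \tag{4}$$
Append $\theta(X^j)-\theta(X^{j+1})$ to its record, with indices taken cyclically.

3. Assign each sibling to bin $k=\min\{J,\max\{0,\lfloor S\rfloor\}\}$. In each occupied bin, of total weight $W_k$, draw $N$ replicas independently with probabilities proportional to weight. Give each the weight $W_k/N$.

The estimate $\hat p$ is the final weight of the paths in $B$. A run takes at most $(J+1)NMT$ steps. The unknown $f_t$ cancels from both the score and the record.

For the analysis, consider a single lineage that generates $M$ siblings at each step and always follows the first. Its path has law $P$. The noises of the discarded siblings are independent standard normals, independent of that path. We extend $P$, $P_m$ and $\nu$ to this larger space.

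By cyclic symmetry, every sibling in step 2 is a draw from the transition law of this lineage process. Let $F\ge0$ be a function of a complete lineage, and let $h_t$ be its conditional expectation at time $t$. Then $\sum w h_t$, summed over replicas, is a martingale through both propagation and resampling. Hence, for every string,

$$\mathbb E\sum wF=\mathbb E F . \tag{5}$$

By Eq. (4), the average of $e^S$ over a family of siblings equals its value for their parent. Thus $e^{S_t}$ is a martingale of the lineage process. Moreover, $Z=\sum we^S$ is unchanged by steps 1 and 2, is a martingale under step 3, and starts at one.

### C. String method

Start with $q=0$. For $l=1,\dots,L$, update the string as follows.

1. Perform $Q$ independent runs with target $B_l$, and let $\tilde p$ be the median estimate.

2. Perform $Q$ further runs, and accept those with $\hat p\ge\tilde p/3$.

3. From each accepted run, draw one replica in $B_l$ with probability proportional to its weight.

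4. Average the records of these replicas. Project each of the $T$ components onto the unit ball of $\mathbb R^d$, and take the result as the new string.

If $\tilde p=0$ or no run is accepted, the calculation is declared a failure. After the last update, a fresh production run estimates $P(B)$.

The acceptance rule prevents a run that has lost the main pathway from contributing an atypical lineage with full weight.

### D. Calculating probabilities

Define

$$\kappa=\ln\Gamma+(1+1/a)\ln8,\qquad R=\sqrt{2\kappa}+5,\qquad Q=\lceil1000L(\kappa+dT)\rceil .$$

For a run with target accuracy $\delta\in(0,1/2]$, put $\eta=\delta/100$ and

$$\begin{aligned}s^2&=2\ln\Gamma+2(1+1/a)\ln(1/\eta), & K&=1+\tfrac12(s+R)^2,\\ M&=\lceil eTe^{s^2/2}\rceil, & N&=\lceil3200\,Te^K/\delta^2\rceil .\end{aligned} \tag{6}$$

All runs used to update the string take $\delta=1/2$.

**Theorem 1.** *Suppose $B$ ends a ladder. With probability at least $2/3$, the final string satisfies $|q-m^L|\le R$ and the production run satisfies $|\hat p/p-1|\le\delta$. The total number of steps is at most*

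$$C_a\,J\,T^3\,\Gamma^6\left(dL^2T+\delta^{-5-3/a}\right), \tag{7}$$

*where $C_a$ depends only on $a$.*

The median of $O(\ln(1/\alpha))$ independent repetitions has failure probability at most $\alpha$.

The proof has three parts. We first show that reactive lineages have high scores, then that a run is accurate, and finally that the update restores the accuracy of the string. In the three lemmas, $B$ satisfies Eq. (2), $p\ge e^{-J}$, $|q-m|\le R$, and $v=z-m$.

**Lemma 1.** $\nu(S_T<-\ln p-K)\le4\eta$.

*Proof.* Let $z_t^j$ be the noise of sibling $j$, with $z_t^1=z_t$. Set

$$y_t^j=q_t\cdot z_t^j-\tfrac12|q_t|^2,\qquad Y_t=\frac1M\sum_je^{y_t^j}.$$

Then

$$S_T=\zeta_m+(q-m)\cdot v-\tfrac12|q-m|^2-\ln\prod_tY_t . \tag{8}$$

By Eq. (3), any event with $P_m$-probability at most $e^{-s^2/2}$ has $\nu$-probability at most $\eta$. We exclude four events, each of $\nu$-probability at most $\eta$.

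(i) The event $r>\Gamma\eta^{-1/a}$, by Markov's inequality. Outside it, $\zeta_m\ge-\ln p-\ln\Gamma-a^{-1}\ln(1/\eta)$.

(ii) The event $(q-m)\cdot v<-Rs$, by the Gaussian tail bound under $P_m$.

(iii) The event $\sum_te^{y_t^1}>M$. Since $\mathbb E_me^{y_t^1}=e^{q_t\cdot m_t}\le e$, its $P_m$-probability is at most $eT/M\le e^{-s^2/2}$.

(iv) The event that (iii) does not occur but $\prod_tY_t>e/\eta$. Conditional on a followed path outside (iii),

$$\mathbb E\prod_tY_t=\prod_t\frac{e^{y_t^1}+M-1}{M}\le e,$$

so Markov's inequality applies.

Outside these events, Eq. (8) gives $S_T\ge-\ln p-s^2/2-Rs-R^2/2-1=-\ln p-K$. ∎

**Lemma 2.** *A run satisfies $|\hat p/p-1|\le\delta$ with probability at least $3/4$.*

*Proof.* Let $F$ indicate that $B$ occurs and $S_T\ge-\ln p-K$. By Lemma 1, $(1-4\eta)p\le\mathbb EF\le p$.

We have $F\le\min\{1,pe^{K+S_T}\}$. Since $e^{S_t}$ is a martingale and $pe^J\ge1$,

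$$h_t\le p\,e^{K+\min(S_t,J)}. \tag{9}$$

The same bound, evaluated at the parent's score, holds for the average of $h_{t+1}$ over each family. This follows from Eq. (4) and $h_{t+1}\le1$.

Next we bound the weights. Just before resampling, $W_0\le1$ and $W_k\le e^{-k}Z$ for $k\ge1$. Every member of bin $k$ has $\min(S,J)<k+1$. Each resampled replica therefore satisfies

$$w\,e^{\min(S,J)}\le e\max(Z,1)/N, \tag{10}$$

where $Z$ is the value before resampling. The initial replicas also satisfy this bound.

Stop the run when $Z$ first exceeds 12. By the maximal inequality for nonnegative martingales, this happens with probability at most $1/12$.

Until then, consider the martingale $U=\sum wh_t$. After a propagation, $U$ is a sum of conditionally independent contributions, one per family. After a resampling, it is such a sum with one contribution per draw. By Eqs. (9) and (10), every contribution lies in $[0,\Delta]$, where $\Delta=12e\,pe^K/N$. Each increment therefore has conditional variance at most $\Delta$ times the preceding value of $U$.

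There are $2T$ increments, so the stopped martingale has variance at most $2T\Delta p$. Chebyshev's inequality bounds the probability of a deviation larger than $\delta p/2$ by

$$\frac{96e\,Te^K}{N\delta^2}\le\frac1{12}.$$

Finally, $\hat p-\sum wF$ is nonnegative, and by Eq. (5) its mean is at most $4\eta p$. It exceeds $\delta p/2$ with probability at most $2/25$. The three failure probabilities sum to less than $1/4$, and outside them $|\hat p-p|\le\delta p$. ∎

**Lemma 3.** *Except with probability $1/(12L)$, one update with target $B$ produces a string within $R-1$ of $m$.*

*Proof.* By Lemma 2 and Hoeffding's inequality, $\tilde p\in[p/2,3p/2]$ except with probability $e^{-Q/8}$. Condition on such a value. Each further run is accepted with probability at least $3/4$, and every accepted run has $\hat p\ge p/6$.

Let $\tilde\nu$ be the law of a lineage drawn from an accepted run. For $A\subset B$, let $\hat p(A)$ be the weight of lineages in $A$. Equation (5) gives

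$$\tilde\nu(A)=\frac{\mathbb E\left[\mathbf 1_{\rm accept}\,\hat p(A)/\hat p\right]}{\Pr(\text{accept})}\le\frac43\cdot\frac6p\cdot p\,\nu(A)=8\nu(A). \tag{11}$$

Jensen's inequality now bounds the relative entropy:

$$\mathrm{KL}(\tilde\nu\|P_m)\le\ln8+\frac1a\ln\mathbb E_{\tilde\nu}r^a\le\kappa .$$

Apply the entropy inequality $\mathbb E_{\tilde\nu}g\le\mathrm{KL}(\tilde\nu\|P_m)+\ln\mathbb E_me^g$, first with $g=v\cdot\mathbb E_{\tilde\nu}v$ and then with $g=|v|^2/4$. We obtain

$$|\mathbb E_{\tilde\nu}v|\le\sqrt{2\kappa},\qquad\mathbb E_{\tilde\nu}|v|^2\le4\kappa+2dT .$$

The record of a lineage is $z-z'$, where $z'$ collects the noises of the neighboring siblings. Under $\nu$, the vector $z'$ is standard normal. Equation (11) and the same entropy inequality, now relative to $\nu$, give

$$|\mathbb E_{\tilde\nu}z'|\le\sqrt{2\ln8}<3,\qquad \mathbb E_{\tilde\nu}|z'|^2\le8dT .$$

The mean record is thus within $\sqrt{2\kappa}+3$ of $m$, and its covariance has trace at most $8\kappa+20dT$.

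At least $Q/2$ runs are accepted, except with probability $e^{-Q/8}$. Given which runs are accepted, their records are independent draws from $\tilde\nu$. Their average differs from its mean by more than one with probability at most $40(\kappa+dT)/Q\le1/(25L)$.

Projection cannot increase the distance to $m$, because $|m_t|\le1$. Finally, $2e^{-Q/8}+1/(25L)\le1/(12L)$. ∎

*Proof of Theorem 1.* Initially $|q-m^1|\le1$. If $|q-m^l|\le R$, a successful update leaves $|q-m^l|\le R-1$, and hence $|q-m^{l+1}|\le R$. By Lemma 3, all updates succeed with probability at least $11/12$. Applying Lemma 2 to the production run gives overall probability at least $2/3$.

For the cost, use $K\le1+s^2+R^2$ and $R^2\le9\kappa/4+225$. These give

$$N\le C_aT\,\Gamma^{17/4}\delta^{-4-2/a},\qquad M\le C_aT\,\Gamma\,\delta^{-1-1/a}.$$

One run therefore takes at most $C_aJT^3\Gamma^{21/4}\delta^{-5-3/a}$ steps. Learning uses $2QL\le C_adL^2T(1+\ln\Gamma)$ runs with $\delta=1/2$. Adding the production run yields Eq. (7). ∎

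Errors do not accumulate along the ladder. The constant in Eq. (11) is the same at every update, whatever error the previous string had within the radius $R$.

### E. Verifying the tube condition

We now derive the first inequality of Eq. (2) from geometric properties of the event. A global condition is needed, because a shift to the most likely point can otherwise perform badly [21]. The constants must also be independent of the noise dimension $dT$, which grows with both system size and time resolution.

**Proposition 1.** *Let $B=\{z:\Phi(z)\ge0\}$, with $\Phi\in C^2$ and $\Phi(m)=0$. Suppose there are $c\in(0,1]$ and a positive semidefinite matrix $H$ with $\operatorname{tr}H\le\Lambda$ such that, for all $z$,*

$$-H\preceq\nabla^2\Phi(z)\preceq H, \tag{12}$$

$$\tfrac12|z|^2+\max\{-\Phi(z),0\}\ge\tfrac12|m|^2+\tfrac c2|z-m|^2 . \tag{13}$$

*Suppose also that $g=|\nabla\Phi(m)|\ge4\Lambda+1$. Then $m=\lambda\nabla\Phi(m)$ for some $\lambda\in[0,1]$, and*

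$$p\ge\frac{e^{-|m|^2/2}}{C(1+|m|)},\qquad\mathbb E_\nu r^a\le\left[C(1+|m|)\right]^a\quad\text{with } a=c/4 .$$

*The constant $C$ depends only on $c$ and $\Lambda$.*

*Proof.* By Eq. (13), $m$ minimizes the maximum of $|z|^2/2$ and $|z|^2/2-\Phi(z)$. A convex combination of their gradients must vanish at $m$, which proves the first claim.

Let $\hat n=\nabla\Phi(m)/g$, and write $z=m+v$ with $v=x\hat n+v_\perp$. Put $|v|_H^2=v^THv$. For standard normal $v$, define

$$I(\alpha)=\mathbb E\left[\mathbf 1_B(m+v)\,e^{-\alpha|m|x}\right].$$

Shifting the Gaussian shows that

$$p=e^{-|m|^2/2}I(1),\qquad\mathbb E_\nu r^a=I(1+a)/I(1)^{1+a}.$$

It suffices to show that $I(1)\ge1/[C(1+|m|)]$ and $I(1+a)\le C/(1+|m|)$.

*Lower bound.* Equation (12) gives $\Phi(m+v)\ge gx-\Lambda x^2-|v_\perp|_H^2$. With probability at least $1/2$, we have $|v_\perp|_H^2\le2\Lambda$. Take

$$\frac{4\Lambda}g\le x\le\frac{4\Lambda}g+\frac1{1+|m|}.$$

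Then $x\le2$, and both $\Lambda x^2$ and $2\Lambda$ are at most $gx/2$. Hence $m+v\in B$. Also $|m|x\le4\Lambda+1$, because $|m|\le g$. Integrating over this interval proves the lower bound.

*Upper bound.* Set $b=1+2\Lambda/c$. Let $V$ be spanned by $\hat n$ and the eigenvectors of $H$ with eigenvalue greater than $1/(2b)$. There are at most $2b\Lambda$ such eigenvectors. Write $v=v_1+v_2$, with $v_1\in V$ and $v_2\perp V$.

By polarization, Eq. (12) implies $|u^T\nabla^2\Phi\,u'|\le|u|_H|u'|_H$. Since $\nabla\Phi(m)\cdot v_2=0$, whenever $m+v\in B$ we have

$$-\Phi(m+v_1)\le|v_1|_H|v_2|_H+\tfrac12|v_2|_H^2\le\tfrac c4|v_1|^2+\tfrac b2|v_2|_H^2 .$$

Inserting this in Eq. (13) at $z=m+v_1$ gives

$$\psi(x):=|m|x+\tfrac12\left(1-\tfrac c2\right)x^2\ge-y,\qquad y=\tfrac12v_\perp^TH'v_\perp .$$

Here $H'$ is block diagonal. It equals $(1-c/2)$ times the identity on $V\cap\hat n^\perp$, and $b$ times the compression of $H$ on $V^\perp$. Thus $\|H'\|\le1-c/2$ and $\operatorname{tr}H'\le3b\Lambda$.

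Because $(1+a)(1-c/2)\le1-c/4$,

$$I(1+a)\le\mathbb E\int_{\psi(x)\ge-y}e^{-(1+a)\psi(x)-cx^2/8}\,dx .$$

If $|m|\le1$, the integral is at most $\sqrt{8\pi/c}\,e^{(1+a)y}$. Otherwise we divide it into two parts.

- On $|x|\le|m|/2$ we have $\psi'\ge|m|/2$. Changing variables bounds this part by $(2/|m|)\,e^{(1+a)y}$.
- On $|x|>|m|/2$, the Gaussian tail bounds the contribution by $[16/(c|m|)]\,e^{(1+a)y}$.

Finally, the eigenvalues of $(1+a)H'$ are at most $1-c/4$, so

$$\mathbb Ee^{(1+a)y}=\det\left[\mathrm{Id}-(1+a)H'\right]^{-1/2}\le e^{2(1+a)\operatorname{tr}H'/c}.$$

This depends only on $c$ and $\Lambda$. ∎

## III. EXAMPLES

### A. Two-dimensional system with a rotational force

The driving forces in both nonequilibrium tests of Ref. 3 are locally gradients. We consider instead a force with nonzero curl. A particle in an isotropic harmonic well is rotated at angular velocity $\omega$ and sampled at intervals $\tau$:

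$$X_{t+1}=e^{-\tau}OX_t+\sigma z_t,\qquad\sigma^2=(1-e^{-2\tau})/\beta . \tag{14}$$

Here $O$ is the rotation by $\omega\tau$. We take the largest $\tau\le1/(16\beta)$ for which a quarter turn takes an integer number $k$ of steps. The steady state $\pi$ is normal with covariance $\mathrm{Id}/\beta$. Our target is $p=\pi(x_1\ge1)$.

We will use the Mills bound $\bar\Phi(x)\ge\varphi(x)/(1+x)$ for $x\ge0$, where $\varphi$ and $\bar\Phi$ are the standard normal density and tail.

**The covector string.** Start at the origin, and run for a time $t_f=T\tau\ge\frac12\ln(3\beta/\delta)$, with $\beta\ge1$. The first coordinate of $X_T$ is a linear function $n\cdot z$ of the noise, with

$$|n|^2=(1-e^{-2t_f})/\beta,\qquad|n_t|\le\sigma .$$

By the Mills bound, the logarithms of $P(X_{T,1}\ge1)$ and $p$ differ by at most $3\beta e^{-2t_f}\le\delta$.

For a threshold $u\in[0,1]$, take $m=un/|n|^2$. Then $|m|\le\sqrt{2\beta}$ and $|m_t|\le2\beta\sigma\le1$. On the event $n\cdot z\ge u$ we have $\zeta_m\ge|m|^2/2$, so $r\le\sqrt{2\pi}(1+|m|)$.

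The tube condition therefore holds with $a=1$ and $\Gamma=O(\sqrt\beta)$. Equally spaced thresholds give a ladder with $L=O(\sqrt\beta)$ and $J=O(\beta)$. At fixed accuracy, Theorem 1 estimates $p$ in $O(\beta^9\ln^4\beta)$ steps.

**The Voronoi string.** The steady state is symmetric under reflection in the $x_1$ axis. With exact cell averages, a string on that axis stays on it under the update of Ref. 3. Its Voronoi cells are slabs normal to the axis.

We freeze this string and start $N$ independent replicas from $\pi$, so that there is no relaxation error. After each step, we resample $N$ equally weighted replicas in every occupied slab, as in step 3 of Sec. II B. Let $w_0$ be the least steady-state probability of a slab meeting the strip $|x_1|\le\beta^{-1/2}$. Let $\hat p$ be the weight in $\{x_1\ge1\}$, averaged over any chosen iterations between $2k+1$ and $n_{\rm it}$.

**Proposition 2.** *Fix $\varepsilon\in(0,1/8)$ and $\omega\ge4\pi/\varepsilon^2$. For all sufficiently large $\beta$,*

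$$\Pr\left(\hat p\ge e^{-\beta/4}p\right)\le\frac{n_{\rm it}}{w_0}\left[e^{-Nw_0^2/(4n_{\rm it}+2)}+2Ne^{-(1/2-2\varepsilon)\beta}\right]+16k(1+\sqrt\beta)\,e^{-\beta/4}.$$

If $n_{\rm it}$ and $1/w_0$ are polynomial in $\beta$, this tends to zero throughout the range

$$\beta\, n_{\rm it}/w_0^2\le N\le e^{(1/2-3\varepsilon)\beta}.$$

The estimate is then exponentially too small, even with a population approaching the brute-force requirement $1/p=e^{\beta/2+o(\beta)}$.

*Proof.* Define the gate

$$\mathcal G=\{|x_1|\le\beta^{-1/2},\ |x_2|>1-2\varepsilon\}.$$

We show that reactive paths pass through $\mathcal G$, while WE replicas do not.

For a stationary path and $1\le j\le2k$, write $X_t=(e^{-\tau}O)^jX_{t-j}+\xi_j$. Each coordinate of $\xi_j$ has variance at most $2\pi/(\omega\beta)$. For each $j$, each of the following events has probability at most $e^{-\beta}$:

$$|\xi_j|>\varepsilon,\qquad|X_{t-j}|>2,\qquad\sigma|z_{t-j}|>\tfrac12\beta^{-1/2}.$$

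Suppose none occurs and $X_{t,1}\ge1$. Then $|X_{t-j}|\ge1-\varepsilon$ throughout the preceding half turn. Since $O^{2k}=-\mathrm{Id}$, the first coordinate of $X_{t-2k}$ is negative. For large $\beta$, each step has length at most

$$2(1+\omega)\tau+\tfrac12\beta^{-1/2}\le\beta^{-1/2}.$$

The path therefore visits $\mathcal G$ when its first coordinate changes sign. Hence paths that end in the target while avoiding $\mathcal G$ during this half turn have probability at most $6ke^{-\beta}$.

Now fix one of the slabs meeting the strip, of which there are at most $1/w_0$, and an iteration $t\le n_{\rm it}$. The weight of this slab is the final value of a martingale $\sum wh$ with $0\le h\le1$ and at most $2t+1$ increments. Each increment is a sum of conditionally independent terms whose squared ranges total at most $\sum w^2\le1/N$. By the Azuma–Hoeffding inequality, the weight falls below $w_0/2$ with probability at most $e^{-Nw_0^2/(4n_{\rm it}+2)}$.

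When all these slabs have weight at least $w_0/2$, any replica in $\mathcal G$ has weight at least $w_0/(2N)$. The expected weight in $\mathcal G$, however, is $\pi(\mathcal G)\le e^{-(1/2-2\varepsilon)\beta}$. Markov's inequality and a union bound show that the first term in the proposition bounds the probability that any replica occupies $\mathcal G$ during iterations $1,\dots,n_{\rm it}$.

If none does, only paths avoiding $\mathcal G$ contribute to $\hat p$. Their contribution has mean at most $6ke^{-\beta}$. Markov's inequality and the Mills bound for $p$ give the last term. ∎

The failure is one of orientation, as in the variance analysis of adaptive splitting in Ref. 10. Reactive paths spiral outward, and on each turn they share a slab with the heavy replicas at the bottom of the well. For the exact covector string, the partial sum $\sum_{j<t}m_j\cdot z_j$ is a linear function of $X_t$ whose level sets rotate with the flow. The score follows this function, up to a time-dependent constant and the fluctuations of the sibling normalization.

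### B. Nonlinear network of arbitrary size

We next consider Brownian dynamics in $\mathbb R^D$,

$$X_{t+1}=X_t+\tau b(X_t)+\sigma z_t,\qquad\sigma^2=2\tau/\beta, \tag{15}$$

over a horizon $t_f=T\tau$, with $\theta=X/\sigma$. The drift $b\in C^2$ need not be a gradient. For every component $i$, we assume

$$\sum_j\sup|\partial_jb_i|\le b_1,\qquad\sum_{j,k}\sup|\partial_j\partial_kb_i|\le b_2 .$$

These constants are independent of $D$ when each component interacts with boundedly many others through uniformly smooth couplings. We also define

$$\gamma=\max_i\Big[\sup\partial_ib_i+\sum_{j\ne i}\sup|\partial_jb_i|\Big],\qquad\gamma_+=\max(\gamma,0).$$

Let $u_0$ be the value of $X_{T,1}$ without noise. The target is $X_{T,1}\ge u_*$, with $u_*>u_0$. For a constant $\mu>0$, put

$$\Phi_u(z)=\mu\beta\,[X_{T,1}(z)-u].$$

We call the instantons *stable* if, for some $c\in(0,1]$ and every $u\in[u_0,u_*]$, Eq. (13) holds for $\Phi_u$ at a point $m(u)$ with $\Phi_u(m(u))=0$. This is a quantitative statement that each threshold has a unique, nondegenerate minimum action path. It does not require a convex action. Rescaling $z$ by $\sqrt\beta$ shows that, at fixed $\tau$, it does not depend on temperature.

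**Corollary.** *Suppose the instantons are stable and*

$$\tau\le\min\left\{1,\ \frac1{b_1},\ \frac{e^{-2\gamma_+t_f}}{2\mu^2\beta}\right\}.$$

*For $\beta\ge\beta_0$, the method estimates $P(X_{T,1}\ge u_*)$ to relative error $\delta$, with probability at least $2/3$, in at most*

$$C\left(D\beta^6T^4+\beta^4T^3\delta^{-5-12/c}\right)$$

*steps. The constants $C$ and $\beta_0$ depend only on $b_1,b_2,t_f,\mu,c$ and $u_*-u_0$.*

With $\tau$ of order $1/\beta$, the cost at fixed accuracy is $O(D\beta^{10})$. The learned string also lies within $O(\sqrt{\ln\beta})$ of the instanton noise $m(u_*)$.

*Proof.* Let $G_t=\mathrm{Id}+\tau\nabla b(X_t)$. Its entries are bounded in absolute value by those of a fixed nonnegative matrix $\bar G$ whose row sums are at most $1+\gamma\tau$. Put

$$\ell=\tau\sum_{t<T}(1+\gamma\tau)^t\le t_fe^{\gamma_+t_f},\qquad A=1+(1+b_1)\ell .$$

*Curvature.* The response to a noise perturbation $v$ obeys $y_{t+1}=G_ty_t+\sigma v_t$, with $y_0=0$. Compare it with the process $\xi_{t+1}=(1-\tau)\xi_t+\sigma v_t$, with $\xi_0=0$, which does not depend on $z$. The difference obeys

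$$y_{t+1}-\xi_{t+1}=G_t(y_t-\xi_t)+\tau\left[\nabla b(X_t)+\mathrm{Id}\right]\xi_t .$$

Consequently, $|y_{t,j}|$ is bounded by a fixed nonnegative combination of the $|\xi_{t',k}|$, with coefficients summing to at most $A$. By Cauchy–Schwarz, $y_{t,j}^2\le H_{tj}(v)$, where $H_{tj}$ is $A$ times the same combination of the $\xi_{t',k}^2$.

The trace of a quadratic form is its mean for standard normal $v$. Since $\mathbb E\,\xi_{t,k}^2\le(2/\beta)\min(1,t_f)$,

$$\operatorname{tr}H_{tj}\le(2A^2/\beta)\min(1,t_f).$$

Let $e_1$ be the first coordinate vector, and set $\chi_t=(G_{T-1}\cdots G_{t+1})^Te_1$. Differentiating Eq. (15) twice gives

$$\nabla^2\Phi_u[v,v]=\mu\beta\tau\sum_t\chi_t\cdot\nabla^2b(X_t)[y_t,y_t].$$

Bound $\chi_t$ entrywise by the first row of $\bar G^{T-1-t}$, bound the second derivatives by their suprema, and use $|y_{t,j}y_{t,k}|\le(H_{tj}+H_{tk})/2$. This proves Eq. (12) with

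$$\Lambda=2\mu\, b_2\,\ell A^2\min(1,t_f), \tag{16}$$

which is bounded independently of $D$, $\beta$ and $\tau$.

*Gradient.* We have $\partial\Phi_u/\partial z_t=\mu\sqrt{2\beta\tau}\,\chi_t$ and $|\chi_t|\le e^{\gamma_+t_f}$. The restriction on $\tau$ makes this derivative at most one in norm.

During the final interval of length $t_0=\min(t_f,0.4/b_1)$, we have $|\chi_t-e_1|\le e^{0.4}-1<1/2$. Hence, at every $z$,

$$|\nabla\Phi_u|^2\ge\mu^2\beta t_0/2. \tag{17}$$

Proposition 1 therefore applies for large $\beta$. Its identity $m=\lambda\nabla\Phi_u(m)$ gives $|m_t|\le1$. Taking $z=0$ in Eq. (13) gives $|m(u)|^2\le2\mu\beta(u-u_0)$. Thus Eq. (2) holds with $a=c/4$ and $\Gamma=O(\sqrt\beta)$, and we may take $J=O(\beta)$.

*Ladder.* For $u'<u$, apply Eq. (13) at each threshold to the instanton of the other, and add the two inequalities. The result is

$$c\,|m(u)-m(u')|^2\le\mu\beta(u-u').$$

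Since $m(u_0)=0$, thresholds spaced by at most $c/(\mu\beta)$ form a ladder with $L=O(\beta)$. Substitution in Eq. (7) completes the proof. ∎

**When stability is automatic.** If the constant in Eq. (16) satisfies $\Lambda<1$, stability holds with $c=1-\Lambda$ for all $u_*\le u_0+\mu t_0/4$.

To see this, note that $|z|^2/2-\lambda\Phi_{u_0}(z)$ is $c$-strongly convex for $\lambda\in[0,1]$. Let $m_\lambda$ be its minimizer, and put $u=X_{T,1}(m_\lambda)$. Since $\max(-\Phi_u,0)\ge-\lambda\Phi_u$, Eq. (13) holds at $m_\lambda$. Differentiating the equation for the minimizer, and using Eq. (17), gives

$$\mu\beta\,\frac{du}{d\lambda}=\nabla\Phi_{u_0}^T\left(\mathrm{Id}-\lambda\nabla^2\Phi_{u_0}\right)^{-1}\nabla\Phi_{u_0}\ge\frac{\mu^2\beta t_0}4 .$$

Every threshold in the stated range is therefore attained.

This covers weakly nonlinear networks with arbitrary nonreciprocal linear couplings of bounded row sum. It also covers every drift in our class and every fixed excursion $u_*-u_0$, including one that crosses a barrier, if the horizon is short enough. Indeed, with $\mu=4(u_*-u_0)/t_f$, Eq. (16) tends to zero as $t_f\to0$.

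## IV. DISCUSSION

Reducing the bins to one dimension does not by itself make WE efficient. Proposition 2 shows that cells normal to a self-consistent string can discard essentially all reactive paths in a linear, two-dimensional system. The bins must instead separate replicas according to the direction in which the noise has to act. That direction can be measured by comparing successful ancestors with their siblings.

Theorem 1 turns this observation into a guarantee for the complete adaptive calculation. It requires no committor, subsolution, instanton or evaluation of the drift. Its dependence on the number of order parameters is linear. In Sec. III B, the power of $\beta$ is independent of both the dimension and the force field. The production estimate is unbiased for any learned string, so a violation of the tube condition affects precision but introduces no bias.

The result has definite limits.

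- It concerns probabilities over a prescribed horizon. These give steady-state probabilities when the system relaxes within that horizon, as in Sec. III A. We have not proved a bound for long-time rate constants with metastable intermediates, which Ref. 3 treats by re-weighting.
- The ladder excludes abrupt changes of the dominant pathway. Stability is an assumption outside the regime in which we verified it.
- The observed noise must be additive and Gaussian. The constant in the corollary can grow exponentially with the curvature bound $\Lambda$, so linearity in $D$ requires the stated parameters to be independent of $D$.
- Proposition 2 treats the straight string and the stated range of populations. It does not exclude better choices of positional bins.
- The powers and constants in Eq. (7) are large. They establish an asymptotic improvement, and do not show that the method is faster at the temperatures simulated in Ref. 3.

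The score in Eq. (4) remains a martingale normalization for any Markov dynamics, and also when the covector depends on the parent's current Voronoi cell. Extending the learning argument to that setting is a natural route toward rate constants and multiple pathways.
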